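\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}

\def\tev{{\rm~TeV}}
\def\gev{{\rm~GeV}}

\title{Higgs Form Factors at High Scales: Bounds from Unitarity and Analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
The process $gg\to h^*\to ZZ$ is used to search for a form factor $(1+q^2/\Lambda^2)^{-n}$ in the top-Higgs vertex. For $n=2$ the current limit is $\Lambda>0.87$~TeV, and projections reach 1.5~TeV at the HL-LHC and 3.3~TeV at the 27~TeV HE-LHC. We show that analyticity and the unitarity of $t\bar t\to V_LV_L$ constrain every form factor that depends on $q^2$ alone, whatever its shape. If its absorptive part starts at a mass $M\ge0.7$~TeV, then $\Lambda\ge2.0\tev\,\sqrt{n/2}\,(M/{\rm TeV})^{3/2}$. This exceeds the current limit for all such $M$, and the HE-LHC projection for $M>1.4$~TeV. Combined with the current limit, it excludes the usual identification $M=\Lambda$ at every $\Lambda$. The underlying inequality is optimal for its assumptions, and is eight times stronger in $1/\Lambda^2$ than the ordinary unitarity bound. A sum rule extends it to arbitrary absorption below $M$. For the quantum critical Higgs we also bound the off-shell deviation independently of the $hZZ$ vertex.
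}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}

The Higgs boson found at the Large Hadron Collider (LHC) behaves, within present errors, as the point-like scalar of the Standard Model (SM). Most of the evidence comes from momentum transfers close to its mass. If the Higgs is light because it is a bound state of a new strong interaction, its couplings should change at higher momentum transfer. The sizable off-shell rate of $gg\to h^*\to ZZ$~\cite{offshell} makes this regime accessible.

Gon\c{c}alves, Han and Mukhopadhyay~\cite{GHM} worked out the sensitivity of this process to four scenarios. The highest scales were reached for a form factor in the top-Higgs vertex,
\begin{equation}
\Gamma(s)=\frac{1}{(1+s/\Lambda^2)^n},\qquad s=q^2=m_{ZZ}^2 .
\label{eq:dipole}
\end{equation}
For $n=2$ they found a $2\sigma$ reach of $\Lambda=0.8$~TeV at the HL-LHC and 3.3~TeV at the HE-LHC. The $\ell\ell\nu\nu$ final state later raised the HL-LHC figure to 1.5~TeV~\cite{GHLQ}. CMS has now performed the measurement and finds $\Lambda>0.87$~TeV at 95\% CL~\cite{CMS}. Form factors that depend on the top virtualities, which are probed with an on-shell Higgs~\cite{tth,BPR}, are different objects and are not considered here.

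The off-shell analyses fix the shape of $\Gamma$ and read $\Lambda$ as the scale at which the new dynamics appears. We leave the shape free and derive the relation between $\Lambda$ and the actual threshold $M$. A form factor in $gg\to ZZ$ also enters $t\bar t\to V_LV_L$, where unitarity limits its modulus above $M$. Analyticity carries this limit down to the energies of the measurement. When the new dynamics lies above 1.4~TeV, the resulting bound on $\Lambda$ is stronger than all the limits and projections quoted above.

Both ingredients have a long history. The unitarity limit on $t\bar t\to V_LV_L$ is that of Appelquist and Chanowitz~\cite{AC}, in the form given in Ref.~\cite{MNW}. It has been imposed energy by energy on anomalous top Yukawa couplings~\cite{Yukawa} and on top form factors of a prescribed shape~\cite{Baur}. Bounding a form factor below threshold by its modulus on the cut is a method from hadron physics~\cite{Okubo}. What we add is the solution of this problem for the off-shell Higgs amplitude, with its consequences for the LHC searches. All our results are analytic, and collider sensitivities are taken from the literature.

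Section~\ref{sec:process} states the assumptions and derives the unitarity limit. Section~\ref{sec:analytic} turns it into bounds at low energy. These are applied to Eq.~\eqref{eq:dipole} in Sec.~\ref{sec:composite}. Section~\ref{sec:qch} treats the quantum critical Higgs, and Sec.~\ref{sec:summary} collects the results.

\section{Unitarity at High Energies: The $t\bar t\to V_LV_L$ Process}
\label{sec:process}

We write the gluon fusion amplitude as
\begin{equation}
{\cal M}(gg\to ZZ)={\cal M}_{\rm box}+[1+\delta(s)]\,{\cal M}_h ,
\label{eq:amp}
\end{equation}
where ${\cal M}_{\rm box}$ and ${\cal M}_h$ are the SM box and Higgs-exchange amplitudes. The searches above correspond to $\delta=\Gamma-1$. In general $\delta$ is the net effect of the vertices, the propagator and any scalar contact term. These can cancel, as they do for the oblique Higgs parameter~\cite{Hhat}, in which case there is no signal to constrain. We make two assumptions.

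\begin{itemize}
\item[(A1)] The new physics enters $t\bar t\to ZZ$ and $t\bar t\to W^+W^-$ only through the same factor $1+\delta(s)$ on the Higgs-exchange amplitude. The function $\delta$ includes all orders in the new interactions. SM interactions are kept at lowest order.
\item[(A2)] The function $\delta$ is analytic in the plane cut along $s\ge s_0>0$. It is real for $s<s_0$, continuous up to either side of the cut, and polynomially bounded.
\end{itemize}

The first assumption expresses the premise of a top-Higgs form factor that depends on $q^2$ alone~\cite{GHM}. The second is the standard analytic structure of a form factor. We return to crossed-channel singularities at the end of Sec.~\ref{sec:analytic}.

Consider $t(p_1)\bar t(p_2)\to V_L(k_1)V_L(k_2)$ for $s\gg m_V^2$, keeping $m_t$ and $m_h$. Let $\beta^2=1-4m_t^2/s$ and $c=\cos\theta$. In the scalar $t\bar t$ spin state, an amplitude $\bar v\,{\cal O}\,u$ equals $\sqrt{2s}\,\beta\,X$, with
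\begin{equation}
X=\frac{{\rm Tr}[(\not\!p_2-m_t)\,{\cal O}\,(\not\!p_1+m_t)]}{2s\beta^2}.
\end{equation}
Up to a common sign, Higgs exchange and quark exchange give
\begin{align}
{\cal O}_{WW}&=\frac{m_t}{v^2}\frac{(1+\delta)s}{s-m_h^2}
-\frac{\not\!k_2(\not\!p_1-\not\!k_1)\not\!k_1(1-\gamma_5)}{v^2\,(p_1-k_1)^2},\\
{\cal O}_{ZZ}&=\frac{m_t}{v^2}\frac{(1+\delta)s}{s-m_h^2}
-\left[\frac{\not\!k_2(\not\!p_1-\not\!k_1-m_t)\not\!k_1}{4v^2\,[(p_1-k_1)^2-m_t^2]}+(k_1\leftrightarrow k_2)\right].
\end{align}
The vector coupling of the $Z$ cancels between the two orderings, and $s$-channel $\gamma$ and $Z$ exchange contribute only to $J=1$. Taking the traces and averaging over $c$, we find
\begin{equation}
\langle X_V\rangle=\frac{m_t}{v^2}\left[\frac{(1+\delta)s}{s-m_h^2}-x_V\right],
\end{equation}
where, with $\epsilon=2m_t/\sqrt s$ and $T=({\rm artanh}\,\beta)/\beta$,
\begin{align}
x_W&=\left\langle\frac{2(1-c^2)}{1+\beta^2-2\beta c}\right\rangle=1+\frac{\epsilon^2}{2\beta^2}(1-\epsilon^2T),\\
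x_Z&=\left\langle\frac{1-c^2}{1-\beta^2c^2}\right\rangle=1-\frac{\epsilon^2}{\beta^2}(T-1).
\end{align}
Setting $\beta=\tanh y$ and using $\tanh y\le y\le\sinh y$ shows that $1\le T\le1/\epsilon$. Hence $0\le x_W-1\le\epsilon^2/2$ and $0\le1-x_Z\le\epsilon$.

The normalized $J=0$ partial wave carries a factor $\sqrt\beta/16\pi$, a factor $\sqrt3$ for the color singlet, and a factor $1/\sqrt2$ for identical $Z$ bosons. For the final state $(\sqrt2\,|W^+W^-\rangle+|ZZ\rangle)/\sqrt3$ it is
\begin{equation}
a(s)=\beta^{3/2}\frac{\sqrt s}{2E_0}\left[\frac{s\,\delta(s)+m_h^2}{s-m_h^2}+1-x\right],
\qquad E_0=\frac{8\pi v^2}{3m_t}.
\label{eq:a}
\end{equation}
Here $x=(2x_W+x_Z)/3$, so that $|1-x|\le\epsilon/3$. The scale $E_0$ agrees with Ref.~\cite{MNW}.

Since $2ia$ is an off-diagonal element of a unitary matrix, $|a|\le1/2$ at every energy, however many new channels are open. Equation~\eqref{eq:a} then gives
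\begin{equation}
\sqrt s\,|\delta(s)|\le\frac{E_0}{\beta^{3/2}}+\frac{2m_t}{3}+\frac{m_h^2}{\sqrt s}.
\end{equation}
The right-hand side decreases with $s$. For $v=246$~GeV, $m_t=173$~GeV and $m_h=125$~GeV, it equals 3.75~TeV at $\sqrt s=0.7$~TeV and tends to 3.05~TeV. We therefore use
\begin{equation}
|\delta(s)|\le\frac{E}{\sqrt s}\quad{\rm for}\quad\sqrt s\ge0.7\tev,\qquad E=4\tev .
\label{eq:unit}
\end{equation}

Rounding $E$ upward leaves room for the omitted terms of order $m_V^2/s$. It also leaves room for the QCD running of the Yukawa coupling, since $E_0=4$~TeV would correspond to $m_t=127$~GeV. The limits on $\Lambda$ and $M$ below scale only as $E^{-1/2}$ and $E^{1/3}$. If $\delta$ affected the $ZZ$ channel alone, the same steps would give Eq.~\eqref{eq:unit} with $E\to\sqrt3\,E$.

\section{Low-Energy Bounds from Analyticity}
\label{sec:analytic}

Fix $M\ge0.7$~TeV and define
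\begin{equation}
w(s)=\sqrt{M^2-s}.
\end{equation}
This maps the plane cut along $s\ge M^2$ onto the half-plane ${\rm Re}\,w>0$. On that cut $w$ is imaginary, and so
\begin{equation}
|M+w|=\sqrt s\qquad(s\ge M^2).
\label{eq:mod}
\end{equation}
We use the Phragm\'en--Lindel\"of principle in the following form. If a function is analytic in a half-plane, continuous up to the boundary and polynomially bounded, then its modulus nowhere exceeds its supremum on the boundary.

\paragraph{No absorption below $M$.}
Suppose that ${\rm Im}\,\delta=0$ for $s<M^2$, so that no new channel is open and rescattering is negligible there. The function
\begin{equation}
g(s)=\frac{(M+w)\,\delta(s)}{E}
\end{equation}
is then analytic for ${\rm Re}\,w>0$. By Eqs.~\eqref{eq:unit} and \eqref{eq:mod}, $|g|\le1$ on the boundary, and hence everywhere.

Let $\delta$ be known at a real point $s_1<M^2$, for example at $s_1=m_h^2$. Put $w_1=w(s_1)$, $g_1=g(s_1)$ and
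\begin{equation}
b(s)=\frac{w_1-w}{w_1+w}.
\end{equation}
The variable $b$ maps the half-plane onto the unit disk and vanishes at $s_1$. If $|g_1|=1$, then $g$ is constant. Otherwise $(g-g_1)/(1-g_1g)$ is bounded by one and vanishes at $b=0$, so the Schwarz lemma bounds its modulus by $|b|$. For $s_1<s<M^2$ both $g$ and $b$ are real and $b>0$. Solving for $g$ gives
\begin{equation}
\frac{E}{M+w}\,\frac{g_1-b}{1-g_1b}\;\le\;\delta(s)\;\le\;\frac{E}{M+w}\,\frac{g_1+b}{1+g_1b}.
\label{eq:band}
\end{equation}

This is the exact range allowed by (A2) and Eq.~\eqref{eq:unit}. Indeed, the functions
\begin{equation}
\delta_\lambda(s)=\frac{E}{M+w}\,\frac{g_1+\lambda b}{1+\lambda g_1b},\qquad-1\le\lambda\le1,
\label{eq:extremal}
\end{equation}
satisfy both conditions, are real below $M^2$ and take the prescribed value at $s_1$. They fill the interval~\eqref{eq:band}. The bound is optimal in this sense. We do not claim that a field theory realizes $\lambda=\pm1$.

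For the normalization $\delta(0)=0$ of Eq.~\eqref{eq:dipole}, we take $s_1=0$. Then $b=s/(M+w)^2$, and Eq.~\eqref{eq:band} becomes
\begin{equation}
|\delta(s)|\le\frac{E\,s}{\big(M+\sqrt{M^2-s}\,\big)^3}\quad(0\le s\le M^2),
\qquad
|\delta'(0)|\le\frac{E}{8M^3}.
\label{eq:main}
\end{equation}
The ordinary unitarity argument requires the linear term $\delta'(0)\,s$ to obey Eq.~\eqref{eq:unit} up to $\sqrt s=M$. Equation~\eqref{eq:main} shows that it must do so up to $\sqrt s=2M$, which gains a factor of eight.

A slow running of $E$ has little effect. If $E\propto s^\gamma$, we include a factor $(M+w)^{-2\gamma}$ in $g$. The slope bound then holds with $E$ evaluated at $\sqrt s=2M$.

Equation~\eqref{eq:main} can also be solved for $M$. For $M>\sqrt s$, write $M=\sqrt s\cosh y$, so that $M+w=\sqrt s\,e^y$. The first inequality reads $e^{3y}\le E/(\sqrt s\,|\delta|)$. A deviation observed at a single energy therefore implies that the threshold lies below 0.7~TeV or satisfies
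\begin{equation}
M\le\sqrt s\,\cosh\left[\frac13\ln\frac{E}{\sqrt s\,|\delta(s)|}\right].
\label{eq:nolose}
\end{equation}
For $M\le\sqrt s$ this holds trivially.

\paragraph{Arbitrary absorption below $M$.}
A strongly coupled sector can produce an absorptive part below its first threshold, through $t\bar t$ and $V_LV_L$ rescattering. We therefore drop the condition on ${\rm Im}\,\delta$ and let $M\ge0.7$~TeV be any scale. We keep $\delta(0)=0$ and may take $s_0\le M^2$. The function
\begin{equation}
\Phi(s)=\frac{(M+w)^3\,\delta(s)}{s}
\end{equation}
is analytic off the cut $s\ge s_0$. It obeys $|\Phi|\le E$ for $s\ge M^2$, and it is bounded on the rest of the cut by continuity. The Phragm\'en--Lindel\"of principle in the variable $\sqrt{s_0-s}$ shows that $\Phi$ is bounded everywhere.

Thus $\Phi/w$ falls at least as fast as $|s|^{-1/2}$ and has at most an integrable singularity at $M^2$. It satisfies an unsubtracted dispersion relation. On the upper side of the cut $w=-i\sqrt{s-M^2}$ for $s>M^2$, so at $s=0$ this relation reads
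\begin{equation}
8M^3\delta'(0)=\frac M\pi\int_{s_0}^{M^2}\!ds\,\frac{(M+w)^3}{s^2\,w}\,{\rm Im}\,\delta(s)
+\frac M\pi\int_{M^2}^\infty\!ds\,\frac{{\rm Re}\,\Phi(s)}{s\sqrt{s-M^2}} .
\end{equation}
The weight multiplying ${\rm Re}\,\Phi$ is positive and integrates to one. We obtain the sum rule
\begin{equation}
\left|\,8M^3\delta'(0)-\frac M\pi\int_{s_0}^{M^2}\!ds\,\frac{(M+w)^3}{s^2\,w}\,{\rm Im}\,\delta(s)\right|\le E .
\label{eq:sumrule}
\end{equation}
Any slope in excess of Eq.~\eqref{eq:main} must be generated by absorption below $M$.

To express this with one number, define
\begin{equation}
\eta=\max_{s_0\le s\le M^2}\frac{M^5\,|{\rm Im}\,\delta(s)|}{E\,s^2}.
\label{eq:eta}
\end{equation}
The power $s^2$ is that of a deviation $\delta\propto s$ rescattering through a contact interaction whose phase shift grows as $s$. The value $\eta=1$ describes an absorptive part of this form that by itself saturates Eq.~\eqref{eq:unit} at $s=M^2$. Since $\int_0^{M^2}ds\,(M+w)^3/w=15M^4/2$, the sum rule gives
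\begin{equation}
|\delta'(0)|\le\frac{E}{8M^3}\left(1+\frac{15\,\eta}{2\pi}\right).
\label{eq:robust}
\end{equation}

\paragraph{A left-hand cut.}
New states exchanged in the crossed channel, such as top partners, fall outside (A1) and (A2). Their effect on the argument can be quantified if $\delta$ is defined by Eq.~\eqref{eq:a}. Suppose that $\delta(0)=0$ and that the only cuts are $s\ge M^2$ and $s\le-L^2$. Suppose also that $|\delta|\le KE/\sqrt{|s|}$ on the second cut. The map
\begin{equation}
u=\sqrt{\frac{1-s/M^2}{1+s/L^2}}
\end{equation}
sends the doubly cut plane onto ${\rm Re}\,u>0$, with $s=0$ at $u=1$. The left-hand cut becomes the part $|u|>L/M$ of the imaginary axis. Seen from $u=1$, this part has Poisson weight $\omega=(2/\pi)\arctan(M/L)$.

Let $z=(1-u)/(1+u)$, so that $z\simeq s\,(M^{-2}+L^{-2})/4$ near $s=0$. The function $s\,\delta^2/z^3$ is analytic in the half-plane, with at most power growth at the two images of $s=\infty$. Its modulus is at most $E^2$ on the right-hand cut and $K^2E^2$ on the left-hand cut. The logarithm of its modulus is subharmonic, so its value at $u=1$ is at most the Poisson average of the boundary values. This gives
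\begin{equation}
|\delta'(0)|\le\frac{E}{8M^3}\left(1+\frac{M^2}{L^2}\right)^{3/2}K^\omega .
\label{eq:left}
\end{equation}
Equation~\eqref{eq:main} is recovered as $L/M\to\infty$ at fixed $K$. For $K=10$, the upper limit on $M$ at a given slope grows by a factor 1.4 if $L=2M$, and by 2.1 if $L=M$. We have not derived a value of $K$, and we use (A1) and (A2) from now on.

\section{Composite Scenario: The Top-Higgs Form Factor}
\label{sec:composite}

The function~\eqref{eq:dipole} cannot be exact. It has a spacelike pole, and it violates Eq.~\eqref{eq:unit} at large $s$. More generally, no nonzero $\delta$ is real at all energies, as follows from $|\delta|\le E/|M+w|$ with $M\to\infty$. We therefore treat Eq.~\eqref{eq:dipole} as a low-energy parametrization, with $\delta(0)=0$ and $\delta'(0)=-n/\Lambda^2$. Equation~\eqref{eq:robust} becomes
\begin{equation}
\Lambda\ge\sqrt{\frac{8nM^3}{E\,(1+15\eta/2\pi)}}
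=\frac{2.0\tev}{\sqrt{1+2.39\,\eta}}\,\sqrt{\frac n2}\left(\frac{M}{\rm TeV}\right)^{3/2}.
\label{eq:Lambda}
\end{equation}
Table~\ref{tab:Lambda} lists the values for $n=2$. A threshold at 1.5~TeV implies $\Lambda\ge3.7$~TeV, beyond the reach of the HE-LHC with 15~ab$^{-1}$. Analyticity is essential here. The dipole has $|\delta|<1$, so imposing Eq.~\eqref{eq:unit} on it energy by energy gives no constraint for $\sqrt s<E$.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$M$ [TeV] & 0.7 & 1 & 1.5 & 2 & 3\\
\hline
Eq.~\eqref{eq:Lambda}, $\eta=0$ & 1.2 & 2.0 & 3.7 & 5.7 & 10\\
Eq.~\eqref{eq:Lambda}, $\eta=0.1$ & 1.1 & 1.8 & 3.3 & 5.1 & 9.3\\
Eq.~\eqref{eq:Lambda}, $\eta=1$ & 0.64 & 1.1 & 2.0 & 3.1 & 5.6\\
\hline
Eq.~\eqref{eq:unit} on the linear term at $\sqrt s=M$ & 0.41 & 0.71 & 1.3 & 2.0 & 3.7\\
\hline
\end{tabular}
\caption{Lower bounds on $\Lambda$ in TeV, for $n=2$ and $E=4$~TeV.}
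\label{tab:Lambda}
\end{table}

In the compositeness interpretation, $\Lambda$ is the energy at which the constituents of the Higgs appear, so that $M=\Lambda$. For $\Lambda\ge0.7$~TeV, Eq.~\eqref{eq:Lambda} then requires
\begin{equation}
\Lambda\le\frac{E}{8n}\left(1+\frac{15\,\eta}{2\pi}\right).
\label{eq:nogo}
\end{equation}
For $n\ge2$ the right-hand side is at most 0.25~TeV if $\eta=0$, and at most 0.85~TeV if $\eta\le1$. Both values lie below the CMS limit of 0.87~TeV~\cite{CMS}. Under (A1) and (A2), a dipole form factor with its threshold at $\Lambda$ is therefore excluded for every $\Lambda$, even with rescattering as strong as $\eta=1$.

The bound depends little on the normalization $\Gamma(0)=1$. Letting $s\to s_1$ in Eq.~\eqref{eq:band} gives $|g'(s_1)|\le(1-g_1^2)/4w_1^2$, and hence
\begin{equation}
|\delta'(s_1)|\le\frac{E+2w_1|\delta(s_1)|}{4w_1^2\,(M+w_1)} .
\end{equation}
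Take $s_1=m_h^2$ and $|\delta(m_h^2)|\le0.05$, which is approximately the on-shell condition of Ref.~\cite{GHM}. For $M=1.5$~TeV the allowed slope grows by less than 5\%.

Nor is it necessary to match the dipole through its slope. With $n=2$ and $\Lambda=3.3$~TeV it predicts $|\delta|=0.16$ at $m_{ZZ}=1$~TeV. By Eq.~\eqref{eq:nolose}, any form factor with $\delta(0)=0$ that reproduces this one value has its threshold below 1.7~TeV.

The bounds apply directly to the invariant mass distribution of $gg\to ZZ$. Let $\sigma_h$ be the SM cross section from Higgs exchange alone. At fixed $m_{ZZ}$, the square root of the cross section is a norm on amplitudes. The triangle inequality applied to Eq.~\eqref{eq:amp} gives
\begin{equation}
\left|\sqrt{\frac{d\sigma}{dm_{ZZ}}}-\sqrt{\frac{d\sigma_{\rm SM}}{dm_{ZZ}}}\,\right|
\le|\delta(m_{ZZ}^2)|\,\sqrt{\frac{d\sigma_h}{dm_{ZZ}}},
\end{equation}
for any collider energy and any cuts. For $M=2$~TeV, Eq.~\eqref{eq:main} gives $|\delta|<0.017$ at $m_{ZZ}=0.5$~TeV and $|\delta|<0.077$ at 1~TeV.

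\section{Continuum Scenario: The Quantum Critical Higgs}
\label{sec:qch}

If the Higgs two-point function is known, unitarity can give more than $|a|\le1/2$. An example is the quantum critical Higgs~\cite{QCH}, for which Ref.~\cite{GHM} uses
\begin{equation}
G(s)=\frac{-i\,\nu\,(\mu^2-m_h^2)^{\nu-1}}{(\mu^2-s-i0)^\nu-(\mu^2-m_h^2)^\nu},\qquad\nu=2-\Delta ,
\end{equation}
with threshold $\mu$ and scaling dimension $1<\Delta\le3/2$. The signal also depends on an $hZZ$ form factor, which has to be modeled. Unitarity of $t\bar t\to V_LV_L$ was examined for particular vertices in Ref.~\cite{Unhiggs}. We bound the signal for every vertex compatible with (A1), by comparing one channel with the total spectral density as in Ref.~\cite{Okubo}.

Assume that $G$ is the full two-point function of the new sector. Assume also that the top couples to the scalar $h$ with strength $m_t/v$, and work to lowest order in this coupling. We neglect $m_h^2$ and $m_t^2$ against $\mu^2$, which also removes the SM two-particle cut omitted from $G$. For $s>\mu^2$ the spectral density is
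\begin{equation}
\rho(s)=\frac{{\rm Im}\,[iG(s)]}{\pi}
=\frac{\nu\sin\pi\nu}{\pi\mu^2\,(r^\nu+r^{-\nu}-2\cos\pi\nu)},\qquad r=\frac{s-\mu^2}{\mu^2}.
\end{equation}
With the normalization of Sec.~\ref{sec:process}, $s$-channel exchange contributes $(3m_t^2s/8\pi v^2)\,iG$ to the elastic $t\bar t$ partial wave $a_{tt}$. Crossed-channel exchange is real at this order. Thus
\begin{equation}
{\rm Im}\,a_{tt}=\frac{3m_t^2\,s}{8v^2}\,\rho(s).
\end{equation}
The optical theorem requires ${\rm Im}\,a_{tt}\ge|a|^2=s|\delta|^2/4E_0^2$. Since $\rho$ is largest at $r=1$,
\begin{equation}
|\delta(s)|^2\le\frac{32\pi^2}{3}\,v^2\rho(s)
\le\frac{16\pi}{3}\,(2-\Delta)\tan\!\left[\frac{\pi(\Delta-1)}{2}\right]\frac{v^2}{\mu^2}
\qquad(s>\mu^2).
\label{eq:qch}
\end{equation}

For the benchmark $\Delta=1.1$ this is $|\delta|\le0.38\tev/\mu$. At the HE-LHC reach $\mu=1.6$~TeV of Ref.~\cite{GHM}, no vertex can change the Higgs amplitude above threshold by more than 24\%. The first inequality also shows that $\delta$ falls at least as fast as $s^{(\Delta-2)/2}$. The SM cancellation between the Higgs and box amplitudes is thus restored at high energy.

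\section{Summary}
\label{sec:summary}

We have bounded the energy dependence of the off-shell Higgs amplitude for an arbitrary analytic form factor in the Higgs virtuality. Given the on-shell coupling and the threshold $M$, Eq.~\eqref{eq:band} is the exact range allowed by analyticity and the unitarity limit~\eqref{eq:unit}. The sum rule~\eqref{eq:sumrule} covers any absorption below $M$, and Eq.~\eqref{eq:qch} bounds the quantum critical signal independently of the $hZZ$ vertex.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & $\Lambda$ [TeV] & $M_*$ [TeV], $\eta=0$ & $M_*$ [TeV], $\eta=1$\\
\hline
CMS, 95\% CL~\cite{CMS} & 0.87 & $0.7^\dagger$ & 0.86\\
HL-LHC, $4\ell$, $2\sigma$~\cite{GHM} & 0.8 & $0.7^\dagger$ & 0.82\\
HL-LHC, $\ell\ell\nu\nu$, 95\% CL~\cite{GHLQ} & 1.5 & 0.83 & 1.24\\
HE-LHC, $5\sigma$~\cite{GHM} & 2.1 & 1.03 & 1.55\\
HE-LHC, $2\sigma$~\cite{GHM} & 3.3 & 1.40 & 2.10\\
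\hline
\end{tabular}
\caption{Published sensitivities to the dipole form factor ($n=2$). Equation~\eqref{eq:Lambda} is the stronger constraint for $M>M_*$. Equivalently, a form factor with the listed $\Lambda$ requires $M\le M_*$. A dagger marks entries set by the lower end of the range of Eq.~\eqref{eq:unit}.}
\label{tab:sum}
\end{table}

Table~\ref{tab:sum} compares the result with the off-shell searches. For the dipole with no absorption below $M$, we find $\Lambda\ge2.0\tev\,(M/{\rm TeV})^{3/2}$. This is stronger than the CMS limit throughout its range of validity, and stronger than every listed projection for $M>1.4$~TeV. The case $M=\Lambda$ is excluded at all scales.

These bounds are theoretical and rest on (A1) and (A2). Equation~\eqref{eq:main} does not apply to thresholds below 0.7~TeV, such as that of a light singlet portal. Light crossed-channel states weaken it as in Eq.~\eqref{eq:left}.

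Within these assumptions, a dipole form factor discovered at the HE-LHC would have an absorptive part starting below about 1~TeV. That is inside the range of $m_{ZZ}$ already being measured. Future fits should therefore use complex form factors with an explicit threshold, and Eq.~\eqref{eq:extremal} provides a family that covers the allowed range.

\end{document}
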